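\documentclass{llncs}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[breaklinks,bookmarks=false]{hyperref}

\newcommand{\kiso}{\overset{k}{\sim}}
\newcommand{\bigo}{\mathcal{O}}

\title{A short proof for order-preserving\\ pattern matching with $k$ mismatches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\institute{}

\maketitle

\begin{abstract}
Gawrychowski and Uznański (Theor. Comput. Sci., 2016) showed that the order-preserving occurrences with at most $k$ mismatches of a pattern of length $m$ in a text of length $n$ can be found deterministically in $\bigo(n(\log\log m+k\log\log k))$ time. We give a shorter proof. As in their algorithm, a filter first discards the alignments that are far from matching. We then round every remaining alignment to $\bigo(k)$ different values, without changing which pairs of positions are in conflict, and finish by patience sorting. No exchange arguments are needed, and one argument covers inputs with and without repeated elements.
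\end{abstract}

\section{Introduction}

In \emph{order-preserving pattern matching}, due to Kim et al.~\cite{Kim} and Kubica et al.~\cite{Kubica}, the pattern and the text are sequences of numbers, and a fragment of the text matches if its elements compare with one another exactly as those of the pattern do. For a pattern of length $m$ and a text of length $n$, all matches can be found in $\bigo(n)$ time once the pattern is sorted~\cite{Kubica}.

Gawrychowski and Uznański~\cite{GU} introduced the version \emph{with $k$ mismatches}, where up to $k$ positions, the same in the fragment and in the pattern, may be ignored. They solved it in $\bigo(n(\log\log m+k\log\log k))$ time by filtering the alignments and verifying the survivors, a plan used earlier for parameterized matching by Hazay et al.~\cite{Hazay}. Practical filters were later designed by Chhabra et al.~\cite{Chhabra}, but we know of no other proof of this worst-case bound.

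The proof in~\cite{GU} makes two passes. The first assumes that all elements are distinct. It justifies the filter by induction on $k$, splits a surviving alignment into paths, shows by an exchange argument that an optimal solution takes or leaves each path as a whole, and solves a heaviest increasing subsequence problem. Repeated elements invalidate the exchange argument, so the second pass redefines the filter, introduces heaviest chains in the plane, and reworks the reduction.

We prove the same theorem, repeated elements included, in one pass. The main change is to \emph{create} repetitions instead of avoiding them. We overwrite the alignment so that it has only $\bigo(k)$ different pairs of values, while two positions are in conflict afterwards exactly when they were before. The result is an instance of the same problem with the same solutions, so there is nothing to prove about the shape of an optimal one. The textbook algorithm for the longest non-decreasing subsequence then decides it in $\bigo(k)$ dictionary operations. We also replace the induction behind the filter by a direct count, and the credit scheme of its data structure by a single gluing rule.

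Several ingredients are borrowed. The signatures, the idea of storing the sliding signature as pieces of the pattern's signature, and the division of an alignment into paths with three parts each all come from~\cite{GU}. Covering a changing text by substrings of a fixed pattern goes back to Amir et al.~\cite{Amir}. Patience sorting is Schensted's insertion~\cite{Schensted}. Its use with van Emde Boas trees is due to Hunt and Szymanski~\cite{Hunt}, and Jacobson and Vo~\cite{Jacobson} extended it to weights. We prove everything we need, apart from three standard tools stated in Section~\ref{sec:prelim}.

\section{Overview of the algorithm}

Lemma~\ref{lem:patience} shows that two sequences can be compared quickly if their aligned elements form few different pairs. The rest of the algorithm brings every alignment to this form or rejects it. We list the positions of each sequence in sorted order, and call a position a \emph{break} if the two lists continue differently after it. An occurrence has at most $3k+1$ breaks (Lemma~\ref{lem:count}), and that many breaks can be found efficiently while a window slides over the text (Lemma~\ref{lem:slide}). Between consecutive breaks the two lists coincide, and Lemma~\ref{lem:round} rounds each such stretch to at most three different pairs.

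\section{Preliminaries}
\label{sec:prelim}

Let $a=(a_1,\ldots,a_m)$ and $b=(b_1,\ldots,b_m)$ be sequences of integers, not necessarily distinct. Positions $x$ and $y$ \emph{agree} if $a_x-a_y$ and $b_x-b_y$ are both negative, both zero, or both positive. We write $a\kiso b$ if at most $k$ positions can be removed so that the remaining ones agree pairwise.

For a text $(t_1,\ldots,t_n)$ and $0\le i\le n-m$, \emph{window $i$} is $(t_{i+1},\ldots,t_{i+m})$. Given the text, a pattern $p=(p_1,\ldots,p_m)$ and $k$, the task is to report all windows $a$ with $a\kiso p$. We assume $0\le k<m\le n$ and read $\log\log z$ as $\log\log(z+4)$.

We work in the word RAM model with the following deterministic tools.
\begin{description}
\item[Sorting.] We can sort $\ell$ integers in $\bigo(\ell\log\log\ell)$ time~\cite{Han}, and hence also $\ell$ pairs of integers. Pairs are always compared lexicographically.
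\item[Van Emde Boas trees.] After $\bigo(U)$ initialization, a subset of $\{1,\ldots,U\}$ can be maintained with insertions, deletions, predecessor queries and successor queries in $\bigo(\log\log U)$ time each~\cite{vEB}.
\item[Kangaroo jumps.] A string of length $m$ over an integer alphabet of size $\bigo(m)$ can be preprocessed in $\bigo(m)$ time so that the longest common prefix of any two suffixes is found in $\bigo(1)$ time~\cite{LCA,SA}. Repeating this query lists the mismatches between two substrings of equal length from left to right, in $\bigo(1)$ time plus $\bigo(1)$ per mismatch listed~\cite{Galil,Landau}.
\end{description}

\section{The algorithm}

We begin with the instances to which everything else will be reduced.

\begin{lemma}
\label{lem:patience}
If the multiset of pairs $(a_x,b_x)$, $1\le x\le m$, is given as $\ell$ pairs with multiplicities, then $a\kiso b$ can be decided in $\bigo((\ell+k)\log\log\ell)$ time.
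\end{lemma}

\begin{proof}
Order the positions by $(b_x,-a_x)$ and give $x$ the \emph{key} $(a_x,-b_x)$. If $x$ comes before $y$, then they agree iff the key of $x$ is at most the key of $y$. Indeed, for $b_x<b_y$ both conditions say that $a_x<a_y$. Otherwise $b_x=b_y$ and $a_x\ge a_y$, and both say that $a_x=a_y$.\footnote{The minus signs are needed. The arXiv version of~\cite{GU} breaks ties without them in its lemma on heaviest chains, which lets $(1,1)$ and $(1,2)$ into the same chain.} So we are asking whether the keys have a non-decreasing subsequence of length $m-k$.

Patience sorting reads the keys in order and keeps a multiset $M$, initially empty. On reading $z$, it \emph{evicts} the smallest element of $M$ greater than $z$, if there is one, and inserts $z$. The $j$-th smallest element of $M$ is always the least key that ends a non-decreasing subsequence of length $j$ among the keys read so far. This holds because, if exactly $j$ elements of $M$ are at most $z$, then $z$ can extend subsequences of length up to $j$ and improves only entry $j+1$. Thus the longest such subsequence has length $|M|$, which in the end is $m$ minus the number of evictions. So $a\kiso b$ iff there are at most $k$ evictions.

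Sort the $\ell$ given pairs into the above order and replace their keys by ranks in $\{1,\ldots,\ell\}$. Store $M$ as an array of counters, with the keys whose counter is positive in a van Emde Boas tree. To read $w$ copies of $z$, evict elements one at a time until $w$ are gone or none greater than $z$ is left, and then add $w$ to the counter of $z$. Stopping at eviction number $k+1$, we use $\bigo(\ell+k)$ tree operations.
\qed
\end{proof}

The \emph{list} of a sequence $a$ consists of its positions $x$ sorted by $(a_x,x)$. The \emph{signature} $S(a)$ is a string with one letter per position. If $y$ directly follows $x$ in the list, the letter at $x$ is $(y-x,<)$ when $a_x<a_y$ and $(y-x,=)$ when $a_x=a_y$. The last position of the list gets the letter \$. A \emph{break} of $a$ and $b$ is a position where $S(a)$ and $S(b)$ differ.

\begin{lemma}
\label{lem:count}
If $a\kiso b$, then $a$ and $b$ have at most $3k+1$ breaks.
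\end{lemma}

\begin{proof}
Let $D$ be the set of removed positions. Deleting $D$ from the two lists leaves the same list $L$. All breaks $x$, except possibly one, are directly followed by some $y$ in the list of $b$. At most $2k$ of them have $x\in D$ or $y\in D$. For any other break, $x$ and $y$ are neighbours in $L$ and agree, so the letters at $x$ can differ only if an element of $D$ lies between $x$ and $y$ in the list of $a$. An element of $D$ lies between at most one pair of neighbours of $L$, so there are at most $k$ such breaks.
\qed
\end{proof}

Next we find the breaks of the windows with the pattern. Once a stretch of the text's signature has matched the pattern's signature, we remember where it matched, and later windows cross it by kangaroo jumps.

\begin{lemma}
\label{lem:slide}
Let $n\le 2m$. In $\bigo(m(k+\log\log m))$ total time we can, for every window, either list its breaks with $p$ or detect that there are more than $3k+1$.
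\end{lemma}

\begin{proof}
Compute $P=S(p)$ by sorting and prepare it for kangaroo jumps. We visit the windows $i=0,1,\ldots$ and keep the signature of the current one in $W[i+1..i+m]$, indexed by text positions. The breaks then correspond to the $x$ with $W[x]\ne P[x-i]$. To maintain $W$, rank all text positions by $(t_x,x)$ and keep the ranks of those in the window in a van Emde Boas tree. When the window advances, new letters are needed only at the entering position and at the list predecessors of the entering and the leaving position. They are found in $\bigo(\log\log m)$ time.

We also partition the positions of the window into intervals called \emph{segments}, initially singletons. Each segment other than a singleton has a \emph{shift} $s$ such that
\[
W[x]=P[x-s]\quad\text{for all $x$ in the segment.}
\]
The left ends of the segments are kept in a second van Emde Boas tree, and an array indexed by left ends holds the right ends and the shifts. So stepping to the next segment takes $\bigo(1)$ time, while locating, splitting or gluing segments takes $\bigo(\log\log m)$. An entering position becomes a singleton. Before a position leaves or has its letter changed, we split it off as a singleton, and the remaining pieces keep their shift. Each advance thus creates $\bigo(1)$ segments.

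To process window $i$, scan the segments from left to right and list their breaks, stopping as soon as $3k+2$ are found. A singleton is checked directly. In a longer segment $[x..y]$ with shift $s$, the breaks are the mismatches between $P[x-s..y-s]$ and $P[x-i..y-i]$, which kangaroo jumps provide. During the scan we apply one rule:
\begin{quote}
If neither the segment just scanned nor its left neighbour contains a break, glue them into one segment with shift $i$.
\end{quote}
This shift is valid by the definition of a break.

A scanned segment that is not glued to its left neighbour is the first one, contains a break, or follows a segment that contains a break. There are $\bigo(k+1)$ such segments per window, and each takes $\bigo(1)$ time, as does each break listed. Every other scanned segment costs $\bigo(\log\log m)$ and reduces the number of segments by one. Only $\bigo(m)$ segments are ever created, so this happens $\bigo(m)$ times in total.
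\qed
\end{proof}

It remains to pass from few breaks to few different pairs.

\begin{lemma}
\label{lem:round}
If $a$ and $b$ have $\beta$ breaks, there are sequences $a',b'$ in which exactly the same pairs of positions agree as in $a,b$, and whose pairs $(a'_x,b'_x)$ take at most $3(\beta+1)$ values. After $\bigo(m\log\log m)$ preprocessing of $b$, given the breaks and random access to $a$, we can list these pairs with multiplicities in $\bigo((\beta+1)\log\log\beta)$ time.
\end{lemma}

\begin{proof}
Cut the list of $b$ after every break, obtaining at most $\beta+1$ \emph{runs}. Consider a run with first position $u$ and last position $v$. None of its positions other than $v$ is a break. Hence the run is also a contiguous piece of the list of $a$, with the same relation, $<$ or $=$, between neighbours. In particular, its positions agree pairwise. Split it into three \emph{parts}, possibly empty: the positions $x$ with $b_x=b_u$, those with $b_u<b_x<b_v$, and the rest. Using $a$ in place of $b$ gives the same parts. Let $x'$ be the first position of the part containing $x$, and put
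\[
(a'_x,b'_x)=(a_{x'},b_{x'}).
\]

We must show that, in $a,b$, positions $x,y$ agree iff $x',y'$ do. If $x$ and $y$ are in the same run, both pairs agree. Otherwise it suffices to show that replacing $x$ by $x'$ does not affect agreement with any position $y$ outside the run of $x$, since we can then replace $y$ by $y'$ in the same way. If $x$ is in the first or the third part, then $(a_x,b_x)=(a_{x'},b_{x'})$. If $x$ is in the middle part, then $a_x$ and $a_{x'}$ lie strictly between $a_u$ and $a_v$. On the other hand, $a_y\le a_u$ or $a_y\ge a_v$, because the run is contiguous in the list of $a$. So $a_y$ compares in the same way with $a_x$ and with $a_{x'}$, and the same argument applies to $b$.

In the preprocessing we compute the list of $b$, the index of each position in it, and for each index the interval of indices with the same value of $b$. Sorting the breaks by index yields the runs, and the intervals stored for the two ends of a run yield its parts in $\bigo(1)$ time. For each nonempty part we output the pair at its first position, with the size of the part as the multiplicity.
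\qed
\end{proof}

\begin{example}
Let $a=(3,1,4,1,5,2,5,1)$ and $b=(3,1,4,1,5,2,5,6)$. Their lists are $2,4,8,6,1,3,5,7$ and $2,4,6,1,3,5,7,8$. The breaks are $4$, $7$ and $8$, so the runs are $(2,4)$, $(6,1,3,5,7)$ and $(8)$. The second run has the parts $(6)$, $(1,3)$ and $(5,7)$. Rounding gives the pairs $(1,1)$, $(2,2)$, $(3,3)$, $(5,5)$, $(1,6)$ with multiplicities $2,1,2,2,1$. The only eviction is caused by the last pair, so one mismatch is necessary and sufficient.
\end{example}

\begin{theorem}
All order-preserving occurrences with at most $k$ mismatches of a pattern of length $m$ in a text of length $n$ can be found deterministically in $\bigo(n(\log\log m+k\log\log k))$ time. Both sequences may contain repeated elements.
\end{theorem}

\begin{proof}
Preprocess $b=p$ as in Lemma~\ref{lem:round}. Divide the windows into $\lfloor n/m\rfloor$ groups of at most $m$ consecutive ones. Each group lies in a fragment of the text of length at most $2m$, to which we apply Lemma~\ref{lem:slide}. This takes $\bigo(n(k+\log\log m))$ time altogether. A window with more than $3k+1$ breaks is not an occurrence, by Lemma~\ref{lem:count}. For any other window, Lemma~\ref{lem:round} produces an equivalent instance with at most $9k+6$ different pairs, and Lemma~\ref{lem:patience} decides it. These two steps take $\bigo(1+k\log\log k)$ time per window.
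\qed
\end{proof}

\section{Conclusions}

Rounding preserves the agreement of every pair of positions, so the number of evictions in Lemma~\ref{lem:patience} is also the exact number of mismatches of each reported occurrence. The running time is the same as in~\cite{GU}. In particular, our proof does not settle the question asked there of whether $\bigo(nf(k)+m\,\mathrm{polylog}\,m)$ time is achievable.

\end{document}
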